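\documentclass{amsart}
\usepackage{amsmath, amssymb, latexsym}
\title{A Sharper Kruskal-Katona Type Theorem for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tu}{tu}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\lgb}{lg}
\DeclareMathOperator{\smb}{sm}

\begin{document}

\begin{abstract}
The largest number of $t$-cliques in a graph with $m$ $k$-cliques is determined for every $m$, up to an error of smaller order than that of the Kruskal-Katona and Frohmader bounds. It is determined exactly for almost all $m$ when $k=3$. For every $k$, it is determined exactly on a set of positive density, and this density tends to one as $t$ grows. An exact answer for all $k$ and $m$ is shown to characterize the clique vectors of graphs up to coning.
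\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the largest number $f_{k,t}(m)$ of cliques on $t$ vertices in a graph that has $m$ cliques on $k$ vertices, where $3\le k<t$.

The cliques of a graph are the faces of a simplicial complex, so the theorem of Kruskal \cite{kruskal} and Katona \cite{katona} gives an upper bound. Write
\begin{equation}\label{rep}
m=\binom nk+\binom a{k-1}+R,
\end{equation}
with first $n$ and then $a$ as large as possible. An $n$-clique with one further vertex of degree $a$ shows that
\begin{equation}\label{trivial}
f_{k,t}(m)\ge\binom nt+\binom a{t-1},
\end{equation}
and the Kruskal-Katona bound exceeds this by $O(n^{t-2})$. The difference between graphs and arbitrary complexes therefore first appears at order $n^{t-2}$.

Frankl, F\"uredi, and Kalai \cite{ffk} proved a version of the Kruskal-Katona theorem for colored complexes, and Frohmader \cite{flag} showed that it holds for graphs with a given clique number. In \cite{source}, he combined this with a second bound for graphs that contain an $n$-clique. The result, Theorem~\ref{frohmader} below, is the best general upper bound known to us. For $k=3$ his constructions attain it for almost every $m$ at which the second bound is the larger one, which his computations suggest is about 70 percent of all $m$. For $k\ge4$ they apply only to a set of density zero. Later work includes constructions of flag complexes with prescribed face numbers \cite{construct} and some further special values found by Cowen \cite{cowen}.

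We show that an extremal graph consists, apart from a few of its cliques, of an $n$-clique with some number $j$ of edges removed and one further vertex. Removing edges frees $k$-cliques, which can be spent on raising the degree of the further vertex. The degree is an integer, so the best $j$ depends on a rounding, and it can be large.

For example, take $k=3$ and $t=4$, with $n$ large, $a\approx0.9n$, and $R\approx0.6a$. Measured in units of $\binom n2$, the Kruskal-Katona bound exceeds the right side of \eqref{trivial} by about $0.29$, and Frohmader's bound exceeds it by about $0.22$. The true excess is $0.05$. It is obtained by removing four edges and raising the degree by five.

Section 2 collects the background and ends with our results. The main one, Theorem~\ref{main}, gives $f_{k,t}(m)$ for every $m$ with error $O(n^{t-7/3})$. It is proved in Section 3.

In Section 4, we show that Frohmader's bound is too large by order $n^{t-2}$ for a positive proportion of $m$, and then turn to exact values. Theorem~\ref{triangles} gives $f_{3,t}(m)$ exactly for all but $O(X^{8/9})$ integers $m\le X$. Theorem~\ref{cascade} gives $f_{k,t}(m)$ exactly, as a sum of $2^{k-1}$ binomial coefficients, on a set of density $2^{-k2^{k-3}/(t-k)}$.

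We do not obtain an exact formula for all $m$. Section 5 identifies an obstacle: every graph, joined to a large clique, is extremal for a suitable $k$.

\section{Background and definitions}

\subsection{Graphs and simplicial complexes}

All graphs are finite and simple. We write $\cl_i(G)$ for the number of \emph{$i$-cliques} of $G$, that is, sets of $i$ pairwise adjacent vertices. The \emph{clique polynomial} of $G$ is $\sum_i\cl_i(G)x^i$. An \emph{$i$-face} of a simplicial complex is a face with $i$ vertices.

Let $G_0$ be an induced subgraph of $G$ and $w$ a vertex outside it. The \emph{link} of $w$ in $G_0$ is the subgraph of $G_0$ induced on the neighbors of $w$, and $G_0+w$ is the subgraph of $G$ induced on $G_0$ and $w$. The complement of a graph $H$ on $N$ vertices is written $K_N-H$.

As in \cite{source}, $\binom Ni_r$ is the number of $i$-cliques of the balanced complete $r$-partite graph on $N$ vertices. If $2j\le N$, then $\binom Ni_{N-j}$ counts the $i$-cliques of $K_N$ minus a matching of $j$ edges.

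\begin{definition}
A graph $G$ is \emph{extremal} for $m$ if $\cl_k(G)=m$ and $\cl_t(G)=f_{k,t}(m)$.
\end{definition}

Adding disjoint copies of $K_k$ shows that $\cl_k(G)\le m$ already implies $\cl_t(G)\le f_{k,t}(m)$. Unless stated otherwise, $3\le k<t$ are fixed and $n,a,R$ are given by \eqref{rep}, so that $k-2\le a<n$ and $0\le R<\binom a{k-2}$. In statements about sequences we suppress the index, and implied constants may depend on the sequence. Elsewhere they depend only on $k$ and $t$.

\subsection{Lemmas on binomial representations}

The upper entries in a sum of binomial coefficients are chosen \emph{greedily} for $m$ if each in turn is as large as possible, subject to the sum so far being at most $m$. For $1\le k<t$, write $m=\binom{n_k}k+\dots+\binom{n_1}1$ greedily and put
\[
\kappa_{k,t}(m)=\binom{n_k}t+\binom{n_{k-1}}{t-1}+\dots+\binom{n_1}{t-k+1}.
\]

\begin{theorem}[Kruskal-Katona \cite{katona, kruskal}]
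A simplicial complex with at most $m$ $k$-faces has at most $\kappa_{k,t}(m)$ $t$-faces. Equality holds if the $k$-faces are the first $m$ $k$-sets in reverse-lexicographic order, and every $t$-set whose $k$-subsets are all faces is a face.
\end{theorem}

\begin{lemma}\label{kappa}
Let $1\le k<t$, and let $y\ge k$ be an integer.
\begin{enumerate}
\item[(a)] $\kappa_{k,t}$ is nondecreasing and superadditive, and $\kappa_{k,t}\le\kappa_{k-1,t-1}$ if $k\ge2$.
\item[(b)] $t!\,\kappa_{k,t}(m)\le(k!\,m)^{t/k}$.
\item[(c)] If $m<\binom yk$, then $\kappa_{k,t}(m+1)-\kappa_{k,t}(m)\le y^{t-k}$.
\item[(d)] If $m\le\binom yk$, then $\kappa_{k,t}(m)\le m\binom yt/\binom yk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Superadditivity follows by taking disjoint unions. For the last claim of (a), sort the faces by their last vertex, and apply the Kruskal-Katona theorem to each class with that vertex removed.

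For (b), we may assume that $m=\binom xk$ with $x\ge t$ real, as otherwise $\kappa_{k,t}(m)=0$. Lov\'asz's form of the theorem \cite[13.31]{lovasz} gives $\kappa_{k,t}(m)\le\binom xt$. The geometric mean of $x,\dots,x-t+1$ is at most that of $x,\dots,x-k+1$.

In (c) and (d) the reverse-lexicographic complexes lie on $y$ vertices, so a $k$-face is in at most $\binom{y-k}{t-k}$ $t$-faces. This gives (c), and double counting gives (d).
\end{proof}

We abbreviate $\kappa'=\kappa_{k-1,t-1}$ and $\gamma=(t-1)/(k-1)>1$. By (b), $\kappa'(r)=O(r^\gamma)$.

\subsection{Kruskal-Katona type theorems}

We use the following special case of a stability theorem of Keevash.

\begin{theorem}[{\cite[Theorem 2]{keevash}}]\label{keevash}
For every $k$ and $\epsilon>0$ there is $\delta>0$ with the following property. If $\cl_k(G)=\binom xk$ with $x\ge k$ real, and $\cl_{k+1}(G)>(1-\delta)\binom x{k+1}$, then some set of $\lceil x\rceil$ vertices contains all but at most $\epsilon\binom xk$ of the $k$-cliques of $G$.
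\end{theorem}

Put $\lgb_k(m)=\binom n{k+1}+\binom ak+\kappa_{k-1,k}(R)$. For $n>k$, write $m=\binom{a_k}k_{n-1}+\binom{a_{k-1}}{k-1}_{n-2}+\cdots$ greedily, and put $\smb_k(m)=\binom{a_k}{k+1}_{n-1}+\binom{a_{k-1}}{k}_{n-2}+\cdots$. The theorem to be improved is the following. It is not used in our proofs.

\begin{theorem}[Frohmader \cite{source}]\label{frohmader}
$f_{k,k+1}(m)\le\max\{\lgb_k(m),\smb_k(m)\}$.
\end{theorem}

We now define three quantities, named after the Tur\'an graphs, stars, and cascades from which they come.

\begin{definition}
Let $\tu_{k,t}(m)$ be the maximum of
\[
\binom nt_{n-j}+\binom b{t-1}_{b-j}+\binom c{t-1}
\quad\text{subject to}\quad
\binom nk_{n-j}+\binom b{k-1}_{b-j}+\binom c{k-1}\le m,
\]
over nonnegative integers $j,b,c$ with $2j\le b\le n$ and $c\le n-j$.
\end{definition}

\begin{definition}
Put
\[
B_i(j,b)=\binom{n-1}i+\binom{n-1-j}{i-1}+\binom b{i-1}.
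\]
For $0\le j<n$, choose $b_j,c_j,d_j$ greedily in
\[
B_k(j,b_j)+\binom{c_j}{k-1}+\binom{d_j}{k-2}\le m.
\]
Let $\st_{k,t}(m)$ be the maximum of $B_t(j,b_j)+\binom{c_j}{t-1}+\binom{d_j}{t-2}$ over those $j$ with $b_j+c_j<n$, or zero if there are none.
\end{definition}

\begin{definition}
Let $\sigma(i)$ be the number of ones in the binary expansion of $i$. For $2\le k<t$, choose $x_0,x_1,\dots$ greedily in the first sum below, and define $\cas_{k,t}(m)$ by the second:
\[
m=\sum_{0\le i<2^{k-1}}\binom{x_i}{k-\sigma(i)},\qquad
\cas_{k,t}(m)=\sum_{0\le i<2^{k-1}}\binom{x_i}{t-\sigma(i)}.
\]
The first sum does equal $m$, since its last lower index is $1$.
\end{definition}

Our main theorem holds for all $m$, and the other two are exact.

\begin{theorem}\label{main}
For $3\le k<t$ and every $m\ge1$,
\[
\tu_{k,t}(m)\le f_{k,t}(m)\le\tu_{k,t}(m)+O(n^{t-7/3}).
\]
\end{theorem}

\begin{theorem}\label{triangles}
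For every $t>3$,
\[
f_{3,t}(m)=\st_{3,t}(m)
\]
for all but $O(X^{8/9})$ integers $m\le X$. More generally, let $3\le k<t$ and $\eta=\min\{1/3,1/(k-1)\}$. For all but $O(X^{1-\eta/k})$ integers $m\le X$,
\[
0\le f_{k,t}(m)-\st_{k,t}(m)=O\big(n^{(t-3)(k-2)/(k-1)}\big).
\]
\end{theorem}

\begin{theorem}\label{cascade}
For $3\le k<t$ there is a constant $C$ such that
\[
f_{k,t}(m)=\cas_{k,t}(m)
\]
whenever $x_{2^{k-1}-1}\ge C$ and $x_{i+1}\le2^{-1/(t-k)}x_i$ for every even $i$. The integers $m$ that satisfy these conditions have density $2^{-k2^{k-3}/(t-k)}$.
\end{theorem}

\section{Proof of the main theorem}

The lemmas of this section lead to Lemma~\ref{key}, which describes the extremal graphs. We begin with the effect of removing edges from a complete graph.

For a graph $H$ on $N$ vertices, put $D_i(H)=\binom Ni-\cl_i(K_N-H)$. Let $M(H)$ be the number of pairs of disjoint edges of $H$ plus the number of triangles of $H$. Let $S_e$ be a star with $e$ edges, padded with isolated vertices.

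\begin{lemma}\label{missing}
Fix $i$, and let $H$ have $N$ vertices, $e$ edges, and maximum degree $\Delta$, where $N$ is large.
\begin{enumerate}
\item[(a)] If $i\ge2$, then $(1-O(\Delta/N))\,e\binom{N-2}{i-2}\le D_i(H)\le e\binom{N-2}{i-2}$.
\item[(b)] If $i\ge3$ and $e<N$, then
\[
D_i(H)-D_i(S_e)=(1+O(e/N))\,M(H)\frac{N^{i-3}}{(i-3)!}.
\]
\item[(c)] If $xy$ is an edge of $H$ and $z$ is isolated in $H$, then replacing $xy$ by $zy$ does not decrease $D_i(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inclusion-exclusion over sets $F$ of edges gives
\begin{equation}\label{ie}
\cl_i(K_N-H)=\sum_{F\subseteq E(H)}(-1)^{|F|}\binom{N-|V(F)|}{i-|V(F)|}.
\end{equation}
At most $e\Delta$ pairs of edges meet, and at most $e^2\le e\Delta N$ pairs are disjoint. Thus (a) follows from the first two Bonferroni inequalities.

For (b), match the edges of $H$ with those of $S_e$, and subtract \eqref{ie} for $H$ from \eqref{ie} for $S_e$. The terms in which $F$ is empty or a star in $H$ cancel. A disjoint pair or a triangle contributes $\binom{N-3}{i-3}-\binom{N-4}{i-4}=\binom{N-4}{i-3}$.

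Every other $F$ has at least three edges and contains a disjoint pair. At most $M(H)e^{p-2}$ such sets have $p$ edges, and each contributes $O(N^{i-p-1})$ to the sum for $S_e$. Only $O(M(H)e^{\nu-4})$ such sets cover $\nu\le i$ vertices of $H$, and each contributes $O(N^{i-\nu})$ to the sum for $H$. The total is $O(M(H)eN^{i-4})$.

For (c), consider the independent $i$-sets of $H-xy$. Those containing $x$ and $y$ inject into those containing $z$ and $y$: leave the set alone if it contains $z$, and otherwise replace $x$ by $z$.
\end{proof}

The next two lemmas bound the contribution of the vertices outside an induced subgraph $G_0$ of $G$. Order these vertices as $w_1,w_2,\dots$. Let $L_i$ be the link of $w_i$ in $G_0+w_1+\dots+w_{i-1}$, and put $r_i=\cl_{k-1}(L_i)$.

\begin{lemma}\label{peel}
We have $\sum r_i=\cl_k(G)-\cl_k(G_0)$, and
\[
\cl_t(G)-\cl_t(G_0)=\sum\cl_{t-1}(L_i)\le\sum\kappa'(r_i)\le\kappa'\big(\cl_k(G)-\cl_k(G_0)\big).
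\]
\end{lemma}

\begin{proof}
Sort the cliques not in $G_0$ by their last vertex, and use the Kruskal-Katona theorem and Lemma~\ref{kappa}(a).
\end{proof}

In the following lemma, $s$ counts spare $k$-cliques. It is needed only for Theorem~\ref{cascade}.

\begin{lemma}\label{dominant}
Consider a sequence of graphs $G$, induced subgraphs $G_0$, and integers $s\ge0$ and $y\to\infty$, such that
\begin{align*}
\cl_k(G)-\cl_k(G_0)+s&\le\binom y{k-1}+O(y^{k-2}),\\
\cl_t(G)-\cl_t(G_0)+\kappa_{k,t}(s)&\ge\binom y{t-1}.
\end{align*}
Then eventually some vertex outside $G_0$ has a link $L$ in $G_0$ with $\cl_{k-1}(L)\ge\binom y{k-1}-O(y^{k-2})$.
\end{lemma}

\begin{proof}
Put $r_0=s$ and $z_i=(k-1)!\,r_i/y^{k-1}$ for $i\ge0$. By Lemmas~\ref{kappa} and~\ref{peel}, $\sum z_i\le1+O(1/y)$ and $\sum z_i^\gamma\ge1-O(1/y)$. The largest term $z_h$ is therefore at least $1-O(1/y)$, and $\sum_{i\ne h}r_i=O(y^{k-2})$. It follows that $\sum_{i\ne h}\kappa'(r_i)=O(y^{t-2})$.

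Since $\kappa_{k,t}(s)=O(y^{(k-1)t/k})=o(y^{t-1})$, we have $h\ne0$. Hence $\cl_{t-1}(L_h)\ge\binom y{t-1}-O(y^{t-2})$. As $t-2\ge k-1$, the number of $(t-1)$-cliques of $L_h$ not contained in $G_0$ is at most
\[
\sum_{1\le i<h}\cl_{t-2}(L_i)=O\Big(\sum_{1\le i<h}r_i^{(t-2)/(k-1)}\Big)=O(y^{t-2}).
\]
So the link $L$ of $w_h$ in $G_0$ has $\cl_{t-1}(L)\ge\binom y{t-1}-O(y^{t-2})$. Lemma~\ref{kappa}(b) finishes the proof.
\end{proof}

Theorem~\ref{keevash} locates a nearly complete subgraph up to $o(n)$ vertices and $o(n^2)$ edges. For graphs we can determine its number of vertices exactly.

\begin{lemma}\label{core}
Consider a sequence with $m\to\infty$ and $a/n\to\alpha$, and graphs $G$ with $\cl_k(G)\le m$ and $\cl_t(G)\ge\binom nt+\binom a{t-1}-o(n^{t-1})$. Along a subsequence, $G$ has a set $U$ of vertices with only $o(n)$ missing edges, where $|U|=n$ if $\alpha<1$ and $|U|=n+1$ if $\alpha=1$.
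\end{lemma}

\begin{proof}
Put $g(y)=\lfloor y\rfloor+(y-\lfloor y\rfloor)^\gamma$. This function is continuous and increasing, with $g(y+1)=g(y)+1$ and $g(y)\le y$. Strict convexity of $z^\gamma$ gives
\begin{equation}\label{strict}
g(z)+g(z')<g(z+z')\qquad(0<z,z'<1),
\end{equation}
so $g$ is superadditive. Let $\zeta=\alpha^{k-1}$. Put $\theta=(1-\zeta^\gamma)/(1-\zeta)$ if $\zeta<1$, and $\theta=1$ if $\zeta=1$. Then $1\le\theta<\gamma$, and
\begin{equation}\label{slope}
g(\zeta+\delta)\le g(\zeta)+\theta\delta\qquad(\delta\ge0).
\end{equation}
This follows from convexity if $\zeta+\delta\le1$, and from $g(y)\le y$ otherwise.

By Lemma~\ref{kappa}(b), $\cl_i(G)=(1+o(1))n^i/i!$ for $k\le i\le t$. Theorem~\ref{keevash} gives a set of $(1+o(1))n$ vertices, almost all of whose $k$-subsets are cliques. It has $o(n^2)$ missing edges. Discarding $o(n)$ vertices leaves a set $U_1$ in which every vertex has $o(n)$ non-neighbors. All but $o(n^k)$ of the $k$-cliques of $G$ lie in $U_1$.

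Put $A=n^{k-1}/(k-1)!$ and $A'=n^{t-1}/(t-1)!$, and fix a small $\epsilon>0$. Repeatedly delete a vertex that lies in fewer than $(1-\epsilon)A$ $k$-cliques of the current graph, and let $U$ be the set that remains. No vertex of $U_1$ is ever deleted. Each vertex of $U\setminus U_1$ lies in at least $(1-\epsilon)A$ $k$-cliques not inside $U_1$, so $|U|=n+h$ with $h=o(n)$.

Every vertex of $U$ has at least $(1-\epsilon)n$ neighbors in $U$. The graph $H$ of missing edges on $U$ thus has maximum degree at most $2\epsilon n$. Put $\delta=D_k(H)/A$. By Lemma~\ref{missing}(a), $D_t(H)\ge\gamma'\delta A'$ for a constant $\gamma'=\gamma-O(\epsilon)$. We take $\epsilon$ so small that $\gamma'>\theta$.

Let $z_1\ge z_2\ge\cdots$ be the numbers of $k$-cliques destroyed by the successive deletions, divided by $A$, sorted, and padded with zeros. Put $Z=\sum z_i$ and $Y=\sum z_i^\gamma$. Then $Y\le g(Z)$ and $Y\le(1-\epsilon)^{\gamma-1}Z$. Apply Lemma~\ref{peel}, with the deleted vertices in reverse order, together with Lemma~\ref{kappa}(b). This gives
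\begin{align*}
(1+o(1))h-\delta+Z&\le\zeta+o(1),\\
(1+o(1))h-\gamma'\delta+Y&\ge\zeta^\gamma-o(1).
\end{align*}
These inequalities imply $|h|=O(1+\delta+Z)$. Subtracting them gives $(\gamma'-1)\delta+Z-Y\le1+o(1+|h|)$. Hence $\delta$, $Z$, and $h$ are bounded.

Pass to a subsequence on which $h$ is constant and $\delta,Y,Z,z_1,z_2$ converge, and use the same letters for the limits. By \eqref{slope},
\[
g(\zeta)+\gamma'\delta\le h+Y\le g(h+Z)\le g(\zeta+\delta)\le g(\zeta)+\theta\delta.
\]
So $\delta=0$, $h+Z=\zeta$, and $Y=g(Z)$. By Lemma~\ref{missing}(a), $\delta=0$ means that $H$ has $o(n)$ edges.

If $Z\ge1$, then $Y\ge1>z_1^\gamma$, which forces $z_2>0$. But then \eqref{strict} gives $Y\le z_1^\gamma+z_2^\gamma+g(Z-z_1-z_2)<g(Z)$, a contradiction. Therefore $Z<1$ and $h=\lfloor\zeta\rfloor$.
\end{proof}

\begin{lemma}\label{bounded}
Consider a sequence with $m\to\infty$ and $a/n\to\alpha<1$. Let $G$ be graphs such that $s=m-\cl_k(G)$ satisfies $0\le s=O(n^{k-1})$ and
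\[
\cl_t(G)+\kappa_{k,t}(s)\ge\binom nt+\binom a{t-1}.
\]
Along a subsequence, $G$ has a set $U$ of $n$ vertices with at most $\alpha^{t-2}/(1-\alpha^{t-k})$ missing edges. In particular, $U$ is a clique if $\alpha^{t-k}\le1/2$.
\end{lemma}

\begin{proof}
Since $\kappa_{k,t}(s)=o(n^{t-1})$, Lemma~\ref{core} applies. Let $H$ be the graph of missing edges on $U$, with $j=o(n)$ edges, and put $y=\binom a{k-1}+R+D_k(H)$. By Lemmas~\ref{kappa}(a) and~\ref{peel},
\[
\cl_t(G)+\kappa_{k,t}(s)\le\binom nt-D_t(H)+\kappa'(y).
\]

Write $y=\binom b{k-1}+R'$ with $b$ as large as possible. Then $b\ge a$ and $b/n\to\alpha$. Put $\tau=\binom b{t-2}/\binom b{k-2}$. Lemma~\ref{kappa}(d) gives $\kappa'(y)\le\binom b{t-1}+\tau R'$. Also $\binom i{t-2}\le\tau\binom i{k-2}$ for $a\le i<b$. Summing over $i$, we get
\[
D_t(H)\le\kappa'(y)-\binom a{t-1}\le\tau\big(R+D_k(H)\big)\le\binom b{t-2}+\tau D_k(H).
\]
Divide by $\binom n{t-2}$ and use Lemma~\ref{missing}(a) to obtain $j\le\alpha^{t-2}+\alpha^{t-k}j+o(1+j)$. Since $j$ is an integer, the bound follows. It is less than $1$ if $\alpha^{t-k}\le1/2$, because $k\ge3$.
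\end{proof}

We can now describe the extremal graphs. By adding isolated vertices, we always take them to have more than $n$ vertices.

\begin{lemma}\label{key}
There is a constant $C$ such that, for large $m$, every extremal graph has an induced subgraph $G_0$ on $n+1$ vertices, with a distinguished vertex $v$, as follows. Let $b$ be the degree of $v$ in $G_0$. Let $j$ and $e=n-b+j$ be the numbers of edges missing from $G_0-v$ and $G_0$, and let $\rho=m-\cl_k(G_0)$. Then
\[
\rho\le Ca^{k-2},\qquad|e-(n-a)|\le C,\qquad je\le Cn,
\]
and $j=0$ if $a\le n/2$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence of extremal graphs $G$ with $m\to\infty$ has a subsequence for which some $C$ works. We may assume that $a/n\to\alpha$. Each $G$ satisfies \eqref{trivial}.

Suppose that $\alpha<1$. Lemma~\ref{bounded} gives a set $U$ of $n$ vertices with $j=O(1)$ missing edges, and $j=0$ unless $\alpha>1/2$. If $a$ is bounded, add any vertex $v$ to $U$. It has $b\le a$, and all the claims hold.

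If $a\to\infty$, then $m-\cl_k(G[U])=\binom a{k-1}+O(a^{k-2})$. Lemma~\ref{dominant}, with $y=a$ and $s=0$, gives a vertex $v$ whose link in $G[U]$ has $\binom a{k-1}+O(a^{k-2})$ $(k-1)$-cliques. This link misses at most $j$ edges, so $b=a+O(1)$. Again all the claims hold.

Now suppose that $\alpha=1$. Let $G_0=G[U]=K_{n+1}-H$ be given by Lemma~\ref{core}, and let $v$ have maximum degree $\Delta$ in $H$. Then $e=o(n)$ and $\rho=o(n^{k-1})$, so $\kappa'(\rho)=o(\rho n^{t-k})$. Put
\[
p=n-e-a,\qquad\mu=M(H)/n,\qquad\tau=\rho\Big/\binom n{k-2}.
\]
The graph $K_{n+1}-S_e$ has $\binom ni+\binom{a+p}{i-1}$ $i$-cliques, and $p=o(n)$. By Lemma~\ref{missing}(b), for $i\in\{k,t\}$,
\[
\cl_i(G_0)=\binom ni+\binom a{i-1}+\big(p-(i-2)\mu+o(|p|+\mu)\big)\binom n{i-2}.
\]
Combining this with \eqref{rep}, \eqref{trivial}, and Lemma~\ref{peel} gives
\begin{align*}
p-(k-2)\mu+\tau&\le1+o(|p|+\mu),\\
p-(t-2)\mu&\ge-o(|p|+\mu+\tau).
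\end{align*}
These imply $|p|=O(1+\mu+\tau)$. Subtracting them gives $(t-k)\mu+\tau\le1+o(|p|+\mu+\tau)$. Hence $p$, $\mu$, and $\tau$ are bounded, and it remains only to bound $je$.

If $\Delta\le e/4$, every edge of $H$ is disjoint from at least $e/2$ others, so $M(H)\ge e^2/4$. Otherwise, each of the $j$ edges that avoid $v$ is disjoint from at least $e/4-2$ edges at $v$. In both cases $M(H)\ge j(e/4-2)$, so $je=O(n)$.
\end{proof}

Note that the lemma gives $j=O(\sqrt n)$ and $b\ge a-C$. In particular, $b>n/3$ if $j\ge1$. The next lemma measures how much the arrangement of the $j$ missing edges matters.

\begin{lemma}\label{compare}
Let $n$ be large, $1\le j=O(\sqrt n)$, and $b>n/3$. Let $G_0$ have $n+1$ vertices, including a vertex $v$ of degree $b$ such that $G_0-v$ misses $j$ edges. Then there is an integer $\ell$ with $0\le\ell\le j^2$ such that
\[
B_i(j,b)-\cl_i(G_0)=\Theta(\ell n^{i-3})\qquad\text{for }i\in\{k,t\}.
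\]
\end{lemma}

\begin{proof}
Write $G_0-v=K_n-H'$, and let $H''$ be the subgraph of $H'$ induced on the neighbors of $v$. The difference in question is $D_i(H')-D_i(S_j)+D_{i-1}(H'')$. By Lemma~\ref{missing}(a) and (b), we can take $\ell=M(H')+|E(H'')|$. A triangle uses three pairs of adjacent edges that lie in no other triangle, so $M(H')\le\binom j2$ and $\ell\le j^2$.
\end{proof}

The graphs behind $\tu_{k,t}$ are Tur\'an graphs with added vertices, a type of construction used in \cite{source, construct}. Here the number of parts is also optimized.

\begin{construction}\label{turan}
For $2j\le b\le n$, remove a matching of $j$ edges from $K_n$. Add a vertex adjacent to $b$ of the $n$ vertices, including all the matched ones, and call the result $\Gamma(j,b)$. Its complement is a star with $n-b$ edges together with a disjoint matching. For $c\le n-j$, add one more vertex, adjacent to a $c$-clique. The resulting graph has $\binom ni_{n-j}+\binom b{i-1}_{b-j}+\binom c{i-1}$ $i$-cliques.
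\end{construction}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound follows from Construction~\ref{turan}. For the upper bound we may assume that $m$ is large. Take an extremal graph $G$, and let $G_0=K_{n+1}-H$ be as in Lemma~\ref{key}. We first find $\Gamma=\Gamma(j',b')$ with
\begin{equation}\label{replace}
\cl_k(\Gamma)\le\cl_k(G_0)\qquad\text{and}\qquad\cl_t(\Gamma)\ge\cl_t(G_0)-O(n^{t-7/3}).
\end{equation}
If $j=0$, take $\Gamma=G_0$.

Suppose that $1\le j\le n^{1/3}$. At least $b-2j\ge2j$ neighbors of $v$ are isolated in $H$. Applying Lemma~\ref{missing}(c) twice to each of the $j$ edges that avoid $v$ turns $G_0$ into $\Gamma(j,b)$ without increasing $\cl_k$. By Lemma~\ref{compare}, both graphs have $B_t(j,b)-O(j^2n^{t-3})$ $t$-cliques. This proves \eqref{replace}.

Suppose that $j>n^{1/3}$, so that $e=O(n^{2/3})$. Every disjoint pair and every triangle of $H$ uses an edge that avoids $v$, so $M(H)\le2je=O(n)$. For $0\le h<e$, let $H_h$ be a star with $e-h$ edges together with a disjoint matching of $h$ edges. Then $M(H_0)=0$ and $M(H_h)-M(H_{h-1})=e-h$.

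The graph $H_{e-1}$ is a matching, so $D_k(H_{e-1})\ge D_k(H)$ by Lemma~\ref{missing}(c). Take the least $h$ with $D_k(H_h)\ge D_k(H)$. If $h\ge1$, Lemma~\ref{missing}(b) gives $M(H_{h-1})\le(1+O(e/n))M(H)$. Thus $M(H_h)\le M(H)+O(e)$, which also holds if $h=0$. By Lemma~\ref{missing}(b) again, $D_t(H_h)\le D_t(H)+O(en^{t-3})$. So $\Gamma=K_{n+1}-H_h$ satisfies \eqref{replace}.

Finally, let $c$ be maximal with $\binom c{k-1}\le\rho$. Then $c=O(n^{(k-2)/(k-1)})$, so $c\le n-j'$ and $c^{t-2}=O(n^{t-3})$. The triple $(j',b',c)$ is allowed in the definition of $\tu_{k,t}(m)$. By Lemma~\ref{peel} and \eqref{replace},
\[
\cl_t(G)\le\cl_t(G_0)+\binom{c+1}{t-1}\le\cl_t(\Gamma)+\binom c{t-1}+O(n^{t-7/3}).\qedhere
\]
\end{proof}

\section{Evaluating the bound}

We first compare the true value with the earlier bounds, and then prove the two exact results.

\subsection{Comparison with the earlier bounds}

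Consider a sequence with $m\to\infty$, $a/n\to\alpha\in(0,1)$, and $R/\binom a{k-2}\to\beta$. Put $\lambda=\alpha^{2-k}$, and assume that $\beta+j\lambda$ is not an integer for any integer $j\ge0$. We say that a quantity has \emph{excess} $E$ if it equals $\binom nt+\binom a{t-1}+(E+o(1))\binom n{t-2}$.

\begin{proposition}
The excess of $f_{k,t}(m)$ is
\[
\Phi=\max_{j\ge0}\big\{\alpha^{t-2}\lfloor\beta+j\lambda\rfloor-j\big\}.
\]
\end{proposition}

\begin{proof}
In Lemma~\ref{key}, both $j$ and $p=b-a$ are bounded, and $\kappa'(\rho)=o(n^{t-2})$. Any graph $G_0$ with such parameters has
\[
\cl_i(G_0)=\binom ni+\binom a{i-1}+(p\alpha^{i-2}-j+o(1))\binom n{i-2}.
\]
For large $m$, the condition $\cl_k(G_0)\le m$ is therefore equivalent to $p\le\lfloor\beta+j\lambda\rfloor$. Lemma~\ref{peel} gives the upper bound, and $\Gamma(j,a+p)$ gives the lower bound.
\end{proof}

Now let $t=k+1$ and $q=(k-1)/(k-2)$. Put
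\[
\phi(y)=\lfloor y\rfloor+(y-\lfloor y\rfloor)^q,\qquad\psi_j=\alpha^{k-1}\phi(\beta+j\lambda)-j.
\]

\begin{proposition}
The excesses of $\kappa_{k,k+1}(m)$, $\lgb_k(m)$, and $\smb_k(m)$ are $\psi_0$, $0$, and $\psi_1$, respectively. If $\psi_1>0$, then $\Phi<\psi_1$.
\end{proposition}

\begin{proof}
For fixed $y\ge0$, the function $\kappa_{k-1,k}$ sends $\binom a{k-1}+(y+o(1))\binom a{k-2}$ to $\binom ak+(\phi(y)+o(1))\binom a{k-1}$. Taking $y=\beta$ gives the first excess. The second is $0$ because $\kappa_{k-1,k}(R)=o(n^{k-1})$.

The representation that defines $\smb_k(m)$ begins with $\binom nk_{n-1}=\binom nk-\binom{n-2}{k-2}$. Its later upper entries are at most $a+O(1)$, so its later terms are ordinary binomial coefficients. Taking $y=\beta+\lambda$ gives the third excess.

The function $\phi$ has slope at most $q$, and $\phi(y+1)=\phi(y)+1$. Hence $\phi(y+\lambda)-\phi(y)\le1+q(\lambda-1)<\lambda^q=\alpha^{1-k}$, and $\psi_j$ decreases with $j$. The $j$-th term in the maximum defining $\Phi$ is $0$ for $j=0$, and is less than $\psi_j\le\psi_1$ for $j\ge1$.
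\end{proof}

For $0<\beta<1$, we have $\psi_1\to\beta^q>0$ as $\alpha\to1$. Theorem~\ref{frohmader} is therefore too large by order $n^{k-1}$ for a positive proportion of all $m$, while the error in Theorem~\ref{main} is $O(n^{k-4/3})$. The example in the introduction is the case $k=3$, $\alpha=0.9$, $\beta=0.6$.

\subsection{Attaining the $\st_{k,t}(m)$ bound}

The case $j=0$ of the next construction is in \cite[Section 4.3]{source}.

\begin{construction}\label{star}
Suppose that $b_j+c_j<n$. Start with a clique $K$ on $n-1$ vertices. Add nonadjacent vertices $u$ and $v$, with $n-1-j$ and $b_j$ neighbors in $K$, respectively. Add a vertex $w$ adjacent to $v$, to $d_j$ neighbors of $v$ in $K$, and to $c_j-d_j$ non-neighbors of $v$ in $K$. This is possible because the greedy choice gives $d_j<b_j$ and $d_j<c_j$. The graph has $B_i(j,b_j)+\binom{c_j}{i-1}+\binom{d_j}{i-2}$ $i$-cliques, so $f_{k,t}(m)\ge\st_{k,t}(m)$ for every $m$.
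\end{construction}

\begin{proof}[Proof of Theorem~\ref{triangles}]
Let $C$ be as in Lemma~\ref{key}, and let $C_1$ be a much larger constant. Call $m$ \emph{exceptional} if $a<C_1$, if $n-a<C_1n^{1-\eta}$, or if
\[
0<B_k(j,b)-m\le C_1j^2n^{k-3}
\]
for some $j\ge1$ and $b$ with $n-b\ge n^{2/3}$ and $j(n-b)\le Cn$. For a given $n$, the first two conditions hold for $O(n^{k-1-\eta})$ values of $m$. The third holds for
\[
O\Big(n^{k-3}\sum_{i\ge n^{2/3}}(n/i)^3\Big)=O(n^{k-4/3})
\]
values. Summing over $n=O(X^{1/k})$ gives $O(X^{1-\eta/k})$ exceptional integers up to $X$.

Let $m$ be large and not exceptional. Apply Lemma~\ref{key} to an extremal graph $G$. We have $n-b\ge n-a-C-j\ge\frac12C_1n^{1-\eta}$. We claim that $B_k(j,b)\le m$ and
\begin{equation}\label{starbound}
\cl_t(G)\le B_t(j,b)+\kappa'\big(m-B_k(j,b)\big).
\end{equation}
If $j=0$, this is Lemma~\ref{peel}.

Otherwise, put $x=B_k(j,b)-\cl_k(G_0)$. By Lemma~\ref{compare}, $0\le x\le C_1j^2n^{k-3}$. Since $m$ is not exceptional, it follows that $B_k(j,b)\le m$, that is, $x\le\rho$. The same lemma gives $B_t(j,b)-\cl_t(G_0)=\Theta(xn^{t-k})$. On the other hand, $\rho=O(n^{k-2})$, so Lemma~\ref{kappa}(c) gives $\kappa'(\rho)-\kappa'(\rho-x)\le x\cdot o(n^{t-k})$. Now \eqref{starbound} follows from Lemma~\ref{peel}.

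The last term of \eqref{starbound} is $O(a^{(k-2)\gamma})$. This is less than $\binom b{t-2}$, because $(k-2)\gamma<t-2$, $b\ge a-C$, and $a\ge C_1$. Thus $\cl_t(G)<B_t(j,b+1)$. The graph on $K$, $u$, and $v$ in which $v$ has degree $b+1$ has $B_i(j,b+1)$ $i$-cliques, so extremality forces $B_k(j,b+1)>m$. Hence $b=b_j$.

Also $\binom{c_j}{k-1}\le\rho$, so $c_j=O(n^{1-\eta})$ with a constant independent of $C_1$. Therefore $b_j+c_j<n$.

If $k=3$, the last term of \eqref{starbound} equals $\binom{c_j}{t-1}+\binom{d_j}{t-2}$, and so $\cl_t(G)\le\st_{3,t}(m)$. In general it exceeds this sum by at most $\binom{d_j}{t-3}$, and $d_j<c_j=O(n^{(k-2)/(k-1)})$. Construction~\ref{star} supplies the lower bound.
\end{proof}

\subsection{Attaining the $\cas_{k,t}(m)$ bound}

The remainder after the $i$-th term of the cascade is less than $\binom{x_i}{k-\sigma(i)-1}$. If $i$ is odd, then $\sigma(i+1)\le\sigma(i)$. So for odd $i$, $x_{i+1}\to\infty$ implies $x_{i+1}=o(x_i)$. Under the hypotheses of Theorem~\ref{cascade} with $C$ large, it follows that $x_i\ge\sum_{h>i}x_h$ for every $i$.

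\begin{construction}\label{venn}
Assume these hypotheses. Identify each $i<2^{k-1}$ with the set $S\subseteq W=\{1,\dots,k-1\}$ of positions of its binary ones. Take two disjoint cliques, one on $W$ and one, $K$, on $x_0$ vertices. For each $S$, let exactly $\sum_{T\supseteq S}(-1)^{|T\setminus S|}x_T$ vertices of $K$ have neighborhood $S$ in $W$. These numbers are nonnegative by the preceding remark. By M\"obius inversion they sum to $x_0$, and $S$ has $x_S$ common neighbors in $K$. The graph therefore has $m$ $k$-cliques and $\cas_{k,t}(m)$ $t$-cliques.
\end{construction}

For the upper bound we recover this graph one vertex at a time. Put
\[
P_r=\sum_{i<2^r}\binom{x_i}{k-\sigma(i)},\qquad Q_r=\sum_{i<2^r}\binom{x_i}{t-\sigma(i)}.
\]

\begin{lemma}\label{rigid}
Let $2\le k<t$ and $0\le r\le k-1$. Consider a sequence of integers $m$ with $x_{2^r-1}\to\infty$ and $x_{i+1}\le2^{-1/(t-k)}x_i$ for all even $i<2^r-1$. Let $G$ be graphs such that $s=m-\cl_k(G)$ satisfies $0\le s=O(x_0^{k-1})$ and
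\[
\cl_t(G)+\kappa_{k,t}(s)>Q_r.
\]
If $r<k-1$, assume also that $G$ has a clique omitting at most $r$ vertices. Then eventually $\cl_k(G)=P_r$ and $\cl_t(G)=Q_r$.
\end{lemma}

\begin{proof}
We may pass to subsequences, and we use induction on $k$. If $r=0$, then $G$ is complete on at most $x_0$ vertices. Since $\kappa_{k,t}(s)=o(x_0^{t-1})$, it eventually has exactly $x_0$. If $k=2$ and $r=1$, then $Q_1=\kappa_{2,t}(m)$, and superadditivity shows that no such $G$ exists.

Let $k\ge3$ and $r\ge1$, so that $x_0=n$ and $x_1=a$. By Lemma~\ref{bounded}, $G$ contains an $n$-clique $G_0$. Suppose that $p<r$, and that we have found an induced subgraph $G_p\supseteq G_0$ with $n+p$ vertices, $P_p$ $k$-cliques, and $Q_p$ $t$-cliques.

Put $m'=m-P_p$ and $y=x_{2^p}$. Since $\sigma(2^p+i)=\sigma(i)+1$ for $i<2^p$, the cascade of $m'$ for the parameter $k-1$ begins with $x_{2^p},\dots,x_{2^{p+1}-1}$. We have $m'<\binom{y+1}{k-1}$ and $Q_r-Q_p\ge\binom y{t-1}$. So Lemma~\ref{dominant} gives a vertex $w$ whose link $L$ in $G_p$ satisfies
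\[
s\le s':=m'-\cl_{k-1}(L)=O(y^{k-2}).
\]
Applying Lemma~\ref{peel} to $G_p+w$, and then Lemma~\ref{kappa}(a), we find
\[
Q_{p+1}\le Q_r<\cl_t(G)+\kappa_{k,t}(s)\le Q_p+\cl_{t-1}(L)+\kappa'(s').
\]
The graph $L$ has a clique omitting at most $p$ vertices. The inductive hypothesis therefore applies to $L$ and $m'$, with parameters $k-1$, $t-1$, and $p$. It gives $\cl_{k-1}(L)=P_{p+1}-P_p$ and $\cl_{t-1}(L)=Q_{p+1}-Q_p$. We can thus take $G_{p+1}=G_p+w$.

In this way we reach $G_r$. If $r<k-1$, then $G$ has at most $n+r$ vertices, since it has no $(n+1)$-clique, and so $G=G_r$. If $r=k-1$, then $P_r=m$. In that case $G_r$ contains every $k$-clique of $G$, and hence every $t$-clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cascade}]
Construction~\ref{venn} gives the lower bound. If no constant $C$ gave the upper bound, there would be a sequence of extremal graphs satisfying the hypotheses of Lemma~\ref{rigid} with $r=k-1$ and $s=0$. Each would have $\cl_t(G)>Q_r$, contrary to that lemma.

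For the density, choose $m$ uniformly from $\big[\binom nk,\binom{n+1}k\big)$ and let $n\to\infty$. Suppose that, given $x_0,\dots,x_i$ with $x_i$ large, the remainder is uniform on $\big[0,\binom{x_i}{k-\sigma(i)-1}\big)$. This holds for $i=0$. With probability $1-o(1)$, the entry $x_{i+1}$ is then large and is not the largest value it could take, and in that case the same statement holds for $i+1$.

For even $i$, the conditional probability that $x_{i+1}\le2^{-1/(t-k)}x_i$ is therefore $2^{-(k-\sigma(i)-1)/(t-k)}+o(1)$. The sum of $k-\sigma(i)-1$ over even $i<2^{k-1}$ is $(k-1)2^{k-2}-(k-2)2^{k-3}=k2^{k-3}$.
\end{proof}

\section{Bound for the remaining values}

One would like an exact formula for every $k$ and $m$. The next theorem shows that such a formula would decide which polynomials become clique polynomials after multiplication by a large power of $1+x$. On graphs, this multiplication corresponds to joining with a large clique.

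\begin{theorem}\label{universal}
Let $p(x)=\sum p_ix^i$ have nonnegative integer coefficients, with $p_0=1$, $p_2<\binom{p_1}2$, and degree at most $p_1$. Let $t>k\ge p_1^2$, and write $(1+x)^{N-p_1}p(x)=\sum q_ix^i$. For all large $N$,
\[
f_{k,t}(q_k)\le q_t,
\]
with equality if and only if $\sum q_ix^i$ is the clique polynomial of a graph.
\end{theorem}

\begin{proof}
Here constants may depend on $p$. There are integers $u_\nu$, independent of $N$ and zero for $\nu>p_1$, such that
\[
\sum q_ix^i=\sum u_\nu x^\nu(1+x)^{N-\nu}.
\]
They satisfy $u_0=1$, $u_1=0$, and $u_2=-e_0$, where $e_0=\binom{p_1}2-p_2\ge1$. For $m=q_k$ we therefore have $n=N-1$ and $n-a=O(1)$.

Take an extremal graph $G$. By Lemma~\ref{key}, it has an induced subgraph $G_0$ on $N$ vertices with $e=O(1)$ missing edges. By \eqref{ie}, the clique polynomial of $G_0$ is $\sum u'_\nu x^\nu(1+x)^{N-\nu}$. The $u'_\nu$ are bounded integers with $u'_0=1$, $u'_1=0$, $u'_2=-e$, and $u'_\nu=0$ for $\nu>2e$.

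If $u'=u$, then $G_0$ has clique polynomial $\sum q_ix^i$ and contains every $k$-clique of $G$. In this case $f_{k,t}(m)=q_t$.

Otherwise, let $\nu\ge2$ be the first index with $u'_\nu\ne u_\nu$. Either $\nu=2$, or $e=e_0$ and $\nu\le\max\{p_1,2e_0\}$. In both cases $\nu\le k$. Since $\cl_k(G_0)\le m$, we get $u'_\nu<u_\nu$ and $\rho=O(N^{k-\nu})$. As $(k-\nu)\gamma<t-\nu$, Lemma~\ref{peel} gives
\[
f_{k,t}(m)\le q_t-\Omega(N^{t-\nu})+O(N^{(k-\nu)\gamma})<q_t.
\]

This proves the inequality, and shows that equality requires a graph with clique polynomial $\sum q_ix^i$. Conversely, such a graph gives $f_{k,t}(q_k)\ge q_t$.
\end{proof}

In particular, let $F$ be any noncomplete graph, and let $t>k\ge|V(F)|^2$. Then the join of $F$ with a sufficiently large clique is extremal. A complete description of the extremal graphs would thus have to include every graph.

Theorem~\ref{universal} concerns only a sparse set of values of $m$. It does not rule out an exact formula for almost all $m$ when $k\ge4$, and Theorem~\ref{cascade} leaves that question open. We have also not computed the constants in our theorems, so they do not replace Theorem~\ref{frohmader} for small values of $m$.

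\end{document}
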